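\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Successive minimal spanning trees\\ form a travelling wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the trees $T_1,T_2,\ldots$ obtained by repeatedly removing the minimal spanning tree from a complete graph with random edge weights. Let $\gamma_k$ be the limiting weight of $T_k$. We show that $2k-1<\gamma_k<2k$ for every $k$, that $\gamma_k-(2k-1)$ decays exponentially, and that the growth profile of the giant component of the $k$-th Kruskal forest converges to a travelling wave of speed $2$. This proves conjectures of Janson and Sorkin \cite{JS}. In the Poisson multigraph model we also determine the weight of $T_k$ up to $o(1)$ when $k$ grows with the number of vertices at an arbitrary rate.
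\end{abstract}

\section{Introduction and main results}

Give the edges of the complete graph on $n$ vertices independent uniform $[0,1]$ weights. Frieze \cite{F} proved that the weight of the minimal spanning tree (MST) tends to $\zeta(3)$. The local limit of the tree is the component of the root in the wired minimal spanning forest on the Poisson-weighted infinite tree \cite{AS,AB}. In Addario-Berry's description \cite{AB}, each vertex has an \emph{activation time}, the least $t$ for which edges of weight at most $t$ join it to infinity, and the forest grows by aggregating finite Poisson Galton--Watson trees. Nachmias and Tang \cite{NT} derived from this linear integral equations in the activation time, and used them to sharpen the cubic volume growth and find the spectral dimension. See \cite{M} for more recent work on volume growth.

Now delete the MST, take the MST of what remains, and repeat. Janson and Sorkin \cite{JS} showed that the weight of the $k$-th tree converges to a constant $\gamma_k$, with
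\[
2k-2\sqrt k<\gamma_k<2k+2\sqrt k .
\]
They conjectured that $\gamma_k=2k-1+o(1)$, and that for large $k$ the giant components of the successive forests grow along translates of a single curve. To our knowledge their bounds have not been improved. Frieze and Johansson \cite{FJ} studied the related problem of minimizing the total weight of $k$ edge-disjoint spanning trees, and Gerke, Mezei and Sorkin \cite{GMS} studied successive shortest paths.

We prove both conjectures. The strategy resembles that of \cite[Section 3]{NT}: express the quantity of interest as a function of the activation time, find a linear integral equation for it with a positive kernel, and bound the solution by an explicit function. Here the unknown measures the difference between the activation times of two consecutive forests.

\subsection{Successive minimal spanning trees}

We use the multigraph model of \cite{JS}. Each pair of the $n$ vertices is joined by parallel edges whose weights form an independent rate one Poisson process on $(0,\infty)$. Let $T_k$ be the MST of the multigraph from which the edges of $T_1,\ldots,T_{k-1}$ have been deleted, and let $w(T_k)$ be its weight. An edge of weight $x$ is said to \emph{arrive} at time $nx$. Let $F_k(t)$ be the spanning forest formed by the edges of $T_k$ that have arrived by time $t$.

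It is shown in \cite{JS} that for fixed $k$ one has $w(T_k)\to\gamma_k$ in probability, and that the limit is the same on the simple complete graph with uniform $[0,1]$ or mean one exponential weights. It is also shown there that the proportion of vertices in the largest component of $F_k(t)$ converges in probability to a number $\rho_k(t)$. Put $\sigma_k=\inf\{t:\rho_k(t)>0\}$.

\subsection{Main results}

\begin{theorem}\label{thm:weights}
For every $k\ge1$ one has $2k-1<\gamma_k<2k$. There are constants $c,C\in(0,\infty)$ such that for all $k\geq 1$,
\[
e^{-Ck}\le\gamma_k-(2k-1)\le Ce^{-ck}.
\]
Moreover, $\gamma_1+\dots+\gamma_k-k^2$ increases to a limit smaller than $0.91$.
\end{theorem}

The second result identifies the limiting shape of the profiles.

\begin{theorem}\label{thm:wave}
There is a continuous distribution function $\rho_\infty$ such that
\[
\lim_{k\to\infty}\ \sup_{t\in\R}|\rho_k(2k+t)-\rho_\infty(t)|=0 .
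\]
The sequence $\sigma_k-2k$ is non-increasing and has a finite limit $\sigma_\infty$. The function $\rho_\infty$ vanishes on $(-\infty,\sigma_\infty]$ and is strictly increasing on $[\sigma_\infty,\infty)$.
\end{theorem}

In these two theorems $n$ tends to infinity before $k$ does. The last result removes that restriction. Let $\xi_j$ be the $j$-th smallest edge weight in the multigraph.

\begin{theorem}\label{thm:uniform}
One has
\[
\lim_{n\to\infty}\ \sup_{k\ge1}\ \E\big|w(T_k)-(n-1)\xi_{k(n-1)}-(\gamma_k-2k)\big|=0 .
\]
In particular, if $k=k(n)\to\infty$, then $\E w(T_k)=2k-1-2k/n+o(1)$. If in addition $k=o(n)$, then $w(T_k)-(2k-1)\to0$ in $L^1$.
\end{theorem}

\begin{remark}
For fixed $k$, the total weight of the $k(n-1)$ lightest edges tends to $k^2$. So by Theorem \ref{thm:weights}, the greedy choice of $k$ trees is asymptotically within $0.91$ of the optimum considered in \cite{FJ}, whatever the value of $k$.
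\end{remark}

\begin{remark}
We do not determine the exact exponential rate in Theorem \ref{thm:weights}. Theorem \ref{thm:uniform} is proved for the multigraph only.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:prelim} recalls the map $\Phi$ that takes $\rho_{k-1}$ to $\rho_k$ and gives a variational formula for it. In Section \ref{sec:equation} we derive the integral equation and show that $\Phi$, viewed in a frame moving at speed $2$, is a contraction. Theorems \ref{thm:weights} and \ref{thm:wave} follow in Section \ref{sec:wave}. Monotone convergence from a step function to a wave is a theme that goes back to \cite{KPP}, and comparing profiles through their primitives is a standard device for conservation laws. Section \ref{sec:finite} treats finite graphs and proves Theorem \ref{thm:uniform}.

The letters $c,C$ denote positive finite constants that may differ between occurrences. They never depend on $n$ or $k$.

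\section{Preliminaries}\label{sec:prelim}

\subsection{Activation times and the map $\Phi$}

Let $\theta(\lambda)$ be the survival probability of a Galton--Watson tree with Poisson$(\lambda)$ offspring, so that $1-\theta(\lambda)=e^{-\lambda\theta(\lambda)}$. Let $\cD$ be the Polish space of distribution functions on $\R$ with finite mean, under the metric $\int|\rho-\tilde\rho|$. Put $\rho_0=\mathbf 1_{[0,\infty)}$.

An edge is left out of the wired minimal spanning forest when it arrives after both of its endpoints have been activated. The leftover edges therefore suggest the following branching process, in which the type of a vertex is its activation time.

For $\rho\in\cD$ and $t\in\R$, let $\cT(\rho,t)$ be the multi-type Galton--Watson tree whose root has a type drawn from $\rho$, and in which the types of the children of a vertex of type $x$ form a Poisson process of intensity $(t-x\vee y)_+\dd\rho(y)$. Let $f_t(x)$ be the probability that the tree is infinite when the root has type $x$. Then $f_t$ is the largest $[0,1]$-valued solution of
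\begin{equation}\label{eq:fixed}
f=1-e^{-K_tf},\qquad K_tf(x):=\int(t-x\vee y)_+f(y)\dd\rho(y).
\end{equation}
Define
\[
\Phi\rho(t)=\int f_t\dd\rho,\qquad h_t=K_tf_t,\qquad m_t(s)=\int_{(-\infty,s]}f_t\dd\rho .
\]
The map $\Phi$ commutes with translations. The description of the limits in \cite{JS} amounts to
\begin{equation}\label{eq:JS}
\rho_k=\Phi^k\rho_0,\qquad \gamma_k=\frac12\int t\,\big(\rho_{k-1}(t)^2-\rho_k(t)^2\big)\dd t .
\end{equation}
Section \ref{sec:finite} proves \eqref{eq:JS} again, so until then it may be read as a definition.

We collect some elementary facts. Since $(t-x\vee y)_+=\int_{-\infty}^t\mathbf 1_{x\le s}\mathbf 1_{y\le s}\dd s$, every bounded $f$ satisfies
\begin{equation}\label{eq:fubini}
K_tf(x)=\int_{x\wedge t}^tm(s)\dd s,\qquad \int fK_tf\dd\rho=\int_{-\infty}^tm(s)^2\dd s,
\end{equation}
where $m(s)=\int_{(-\infty,s]}f\dd\rho$. Hence $f_t$ is continuous and non-increasing, and it vanishes on $[t,\infty)$. In particular $m_t(s)=\Phi\rho(t)$ for $s\ge t$.

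The mean number of children of any vertex is at most $\int_{-\infty}^t\rho$, so $\Phi\rho$ vanishes near $-\infty$. For $R<t$, a vertex of type at most $R$ has a Poisson number of children of type at most $R$, with mean at least $(t-R)\rho(R)$. Thus
\begin{equation}\label{eq:apriori}
h_t\le\int_{-\infty}^t\rho,\qquad m_t(R)\ge\rho(R)\,\theta\big((t-R)\rho(R)\big).
\end{equation}
The second bound shows that $\Phi\rho(t)\to1$ as $t\to\infty$.

Our basic quantity is
\[
V_\rho(t)=\frac12\int_{-\infty}^t\rho(s)^2\dd s=\frac12\,\E(t-Y)_+ ,
\]
where $Y$ has distribution function $\rho^2$. One should think of $nV_{\rho_k}(t)$ as the number of edges that the first $k$ forests have rejected by time $t$. If $\E Y=0$, then
\begin{equation}\label{eq:centred}
V_\rho(t)-\frac t2=\frac12\int_t^\infty(1-\rho^2),\qquad \int\Big(V_\rho(t)-\frac{t_+}2\Big)\dd t=\frac{\E Y^2}4 .
\end{equation}

\subsection{A variational formula}

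Put $\psi(h)=h-1+e^{-h}$. For an integrable function $m:(-\infty,t]\to[0,1]$, let $h^m(x)=\int_{x\wedge t}^tm$ and
\begin{equation}\label{eq:J}
J_{\rho,t}(m)=\int\psi(h^m)\dd\rho-\frac12\int_{-\infty}^tm^2
=\int_{-\infty}^t\Big[(1-e^{-h^m})\,m\rho-\frac{m^2}2\Big]\dd s .
\end{equation}
The second form follows from $\psi(h^m(x))=\int_{x\wedge t}^t\psi'(h^m)\,m$ and Fubini's theorem. The functional is continuous in $m\in L^1$, and
\begin{equation}\label{eq:lip}
|J_{\rho,t}(m)-J_{\tilde\rho,t}(m)|\le\int_{-\infty}^t|\rho-\tilde\rho| .
\end{equation}

\begin{lemma}\label{lem:max}
Up to null sets, $m_t$ is the unique maximizer of $J_{\rho,t}$.
\end{lemma}

\begin{proof}
Given $m$, let $m^*(s)=\int_{(-\infty,s]}(1-e^{-h^m})\dd\rho$. Convexity of $\psi$ gives
\[
\int\psi(h^{m^*})\dd\rho\ge\int\psi(h^m)\dd\rho+\int_{-\infty}^t(m^*-m)\,m^*,
\]
that is,
\begin{equation}\label{eq:ascent}
J_{\rho,t}(m^*)\ge J_{\rho,t}(m)+\frac12\int_{-\infty}^t(m^*-m)^2 .
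\end{equation}
The function $m^*$ is non-decreasing and lies between $0$ and $\rho$. By Helly's theorem such functions form a compact subset of $L^1(-\infty,t]$, so a maximizer exists. By \eqref{eq:ascent} every maximizer satisfies $m=m^*$ almost everywhere, and then $f=1-e^{-h^m}$ solves \eqref{eq:fixed}.

We claim that $0$ and $f_t$ are the only solutions. Let $f$ be a solution and put $h=K_tf$, so that $h\le h_t$. Since $(1-e^{-x})/x$ is strictly decreasing, $hf_t\le h_tf$, with strict inequality where $0<h<h_t$. Symmetry of the kernel gives $\int hf_t\dd\rho=\int h_tf\dd\rho$. If $h$ is not identically zero, then it is positive on all of $(-\infty,t)$. In that case $h=h_t$ holds $\rho$-almost everywhere, and \eqref{eq:fixed} gives $f=f_t$.

It remains to compare the two candidates. We have $J_{\rho,t}(0)=0$, while by \eqref{eq:fubini},
\[
J_{\rho,t}(m_t)=\int\Big[\psi(h_t)-\frac12h_t(1-e^{-h_t})\Big]\dd\rho .
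\]
The integrand is positive where $h_t>0$, because $\psi'$ is strictly concave. So $J_{\rho,t}(m_t)>0$ unless $m_t=0$.
\end{proof}

\begin{proposition}\label{prop:Phi}
Let $\rho\in\cD$.
\begin{enumerate}
\item[(a)] For every $t$ one has $V_{\Phi\rho}(t)=\max_mJ_{\rho,t}(m)$.
\item[(b)] For every $t$ one has $\Phi\rho(t)\le V_\rho(t)-V_{\Phi\rho}(t)\le\rho(t)$. In particular,
\begin{equation}\label{eq:conservation}
\int\big(\rho^2-(\Phi\rho)^2\big)=2 .
\end{equation}
\item[(c)] The function $\Phi\rho$ is continuous and belongs to $\cD$. If $\rho^{(j)}\to\rho$ in $\cD$, then $\Phi\rho^{(j)}\to\Phi\rho$ uniformly.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), write $N(t)$ for the maximum. For any real $t,t'$, use $m_t$ as a test function in $J_{\rho,t'}$. Convexity of $\psi$ and \eqref{eq:fubini} give
\[
N(t')\ge\int\big[\psi(h_t)+f_t\,(K_{t'}f_t-K_tf_t)\big]\dd\rho-\frac12\int_{-\infty}^{t'}m_t^2
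=N(t)+\frac12\int_t^{t'}m_t^2 .
\]
Applying this in both directions, we get for $t<t'$ that
\[
\tfrac12(t'-t)\,\Phi\rho(t)^2\le N(t')-N(t)\le\tfrac12(t'-t)\,\Phi\rho(t')^2 .
\]
Thus $\Phi\rho$ is non-decreasing. Since $N$ and $\Phi\rho$ vanish near $-\infty$, taking Riemann sums proves (a).

For (b), the identity $\int h^m\dd\rho=\int_{-\infty}^tm\rho$ gives
\[
V_\rho(t)-J_{\rho,t}(m)=\frac12\int_{-\infty}^t(\rho-m)^2+\int(1-e^{-h^m})\dd\rho .
\]
Take $m=m_t$ for the lower bound and $m=\rho$ for the upper bound. Letting $t\to\infty$ gives \eqref{eq:conservation}.

For (c), fix $t$. The maximizers for $\rho^{(j)}$ are non-decreasing and bounded by $\rho^{(j)}$, so they are precompact in $L^1(-\infty,t]$. By \eqref{eq:lip} each limit point maximizes $J_{\rho,t}$, and so equals $m_t$. By \eqref{eq:fubini} the corresponding survival probabilities converge uniformly to the bounded continuous function $f_t$. Hence $\Phi\rho^{(j)}(t)\to\Phi\rho(t)$. Applying this to translates of $\rho$ shows that $\Phi\rho$ is continuous. It is therefore a distribution function, and its mean is finite by \eqref{eq:conservation}. Finally, pointwise convergence of distribution functions to a continuous one is uniform.
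\end{proof}

The lower bound in (b) says that a forest has at least as many edges as its giant component. This observation also underlies the upper bounds in \cite{JS}.

\section{An integral equation}\label{sec:equation}

\subsection{The difference of two profiles}

For $\rho\in\cD$ define
\[
G_t(s)=\begin{cases}f_t(s)\,m_t(s)/\rho(s)&\text{if }\rho(s)>0,\\ f_t(s)^2&\text{if }\rho(s)=0.\end{cases}
\]
This is the probability that two independent copies of $\cT(\rho,t)$ both survive, given that the larger of their root types is $s$. The ratio $m_t(s)/\rho(s)$ is the average of the continuous non-increasing function $f_t$ over $(-\infty,s]$. It follows that $G_t$ is non-increasing and right-continuous, and that
\begin{equation}\label{eq:G}
f_t^2\le G_t\le f_t .
\end{equation}
So there is a sub-probability measure $\nu^\rho_t$ on $(-\infty,t]$ with $\nu^\rho_t\big((s,\infty)\big)=G_t(s)$ for all $s$.

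\begin{proposition}\label{prop:equation}
Let $\rho,\tilde\rho\in\cD$, and put $\rho^{[\lambda]}=\big((1-\lambda)\rho^2+\lambda\tilde\rho^2\big)^{1/2}$ for $\lambda\in[0,1]$. Then for every $t$,
\[
V_{\Phi\tilde\rho}(t)-V_{\Phi\rho}(t)=\int_0^1\!\int\big(V_{\tilde\rho}-V_\rho\big)\dd\nu_t^{\rho^{[\lambda]}}\dd\lambda .
\]
\end{proposition}

\begin{proof}
Let $D=V_{\tilde\rho}-V_\rho$ and $D'=(\tilde\rho^2-\rho^2)/2$. Fix $\lambda\in(0,1)$. Where $\rho^{[\lambda]}>0$ we have $\partial_\lambda\rho^{[\lambda]}=D'/\rho^{[\lambda]}$, and elsewhere both $\partial_\lambda\rho^{[\lambda]}$ and $D'$ vanish. Hence
\begin{equation}\label{eq:dom}
|\partial_\lambda\rho^{[\lambda]}|\le\frac{\rho\vee\tilde\rho}{2\sqrt{\lambda\wedge(1-\lambda)}} .
\end{equation}
The right side is integrable over $(0,1)\times(-\infty,t]$. By \eqref{eq:lip} and Proposition \ref{prop:Phi}(a), the function $g(\lambda)=V_{\Phi\rho^{[\lambda]}}(t)$ is absolutely continuous on $[0,1]$.

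Suppose $g$ is differentiable at $\lambda\in(0,1)$, and let $f_t,m_t,G_t$ be associated with $\rho^{[\lambda]}$. The function $\mu\mapsto J_{\rho^{[\mu]},t}(m_t)$ lies below $g$ and touches it at $\mu=\lambda$. It is differentiable by \eqref{eq:J} and \eqref{eq:dom}. The two derivatives must agree, so
\[
g'(\lambda)=\int_{-\infty}^tf_t\,m_t\,\partial_\lambda\rho^{[\lambda]}\dd s
=\int_{-\infty}^tG_t(s)D'(s)\dd s=\int D\dd\nu_t^{\rho^{[\lambda]}},
\]
where the last step is Fubini's theorem. Now integrate over $\lambda$.
\end{proof}

\subsection{A logistic barrier}

By \eqref{eq:conservation}, the map $\Phi$ increases the mean of $\rho^2$ by $2$. We therefore work with
\[
\Psi\rho(t)=\Phi\rho(t+2).
\]
Let $\alpha_0=\theta(2)=0.7968\ldots$, and for $0<\alpha\le\alpha_0$ put
\[
\ell_\alpha(t)=\frac1{1+e^{-\alpha t-1}},\qquad W_\alpha=V_{\ell_\alpha},\qquad
\cK_\alpha=\Big\{\rho\in\cD:\ \frac{t_+}2\le V_\rho(t)\le W_\alpha(t)\text{ for all }t\Big\}.
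\]
The maximum of two independent standard logistic variables has mean $1$ and second moment $\pi^2/3$. So the distribution $\ell_\alpha^2$ has mean zero and variance $(\pi^2-3)/(3\alpha^2)$. By \eqref{eq:centred} and scaling, there are absolute constants such that
\begin{equation}\label{eq:W}
\frac c\alpha\,e^{-2\alpha|t|}\le W_\alpha(t)-\frac{t_+}2\le\frac C\alpha\,e^{-\alpha|t|}.
\end{equation}

If $\rho\in\cK_\alpha$, then $\rho^2$ has mean zero. Monotonicity of $\rho$ gives $\rho(t)^2\le2V_\rho(t+1)$ and $1-\rho(t)^2\le2V_\rho(t-1)-(t-1)$. Since also $W_\alpha(t)\le C_\alpha e^{2\alpha t}$, we obtain
\begin{equation}\label{eq:tails}
|\rho(t)-\rho_0(t)|\le C_\alpha e^{-\alpha|t|}\qquad(\rho\in\cK_\alpha).
\end{equation}
Note that $\cK_\alpha$ contains $\rho_0$ and is closed under the interpolation in Proposition \ref{prop:equation}.

\begin{lemma}\label{lem:barrier}
For $0<\alpha\le\alpha_0$, the map $\Psi$ sends $\cK_\alpha$ into itself.
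\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:super}
W_\alpha(t+2)-W_\alpha(t)\le\ell_\alpha(t).
\end{equation}
Let $z=e^{-\alpha t-1}$ and $g(x)=(1+zx)^{-2}$, a convex decreasing function on $[0,1]$. Put $a(v)=e^{-2\alpha_0v}$ and $b(v)=1-v$. The left side of \eqref{eq:super} is $\int_0^1g(e^{-2\alpha v})\dd v\le\int_0^1g(a)$. The right side is $1/(1+z)=\int_0^1g(b)$.

The equation $1-\alpha_0=e^{-2\alpha_0}$ says that $\int_0^1(b-a)=0$. As $b-a$ is strictly concave and vanishes at $0$, it is positive up to some $v_0\in(0,1)$ and negative afterwards. Also $g'(a(v))$ decreases in $v$. Therefore
\[
\int_0^1\big(g(b)-g(a)\big)\ge\int_0^1g'(a)(b-a)\ge g'(a(v_0))\int_0^1(b-a)=0,
\]
which proves \eqref{eq:super}.

Now let $\rho\in\cK_\alpha$. By Proposition \ref{prop:Phi}(b) and \eqref{eq:super},
\[
V_{\Psi\rho}(t)+\Psi\rho(t)\le V_\rho(t+2)\le W_\alpha(t)+\ell_\alpha(t).
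\]
So wherever the $C^1$ function $V_{\Psi\rho}-W_\alpha$ is positive, its derivative $((\Psi\rho)^2-\ell_\alpha^2)/2$ is negative. This function is negative near $-\infty$, hence it is never positive. For the lower bound, $V_{\Psi\rho}\ge0$, and Proposition \ref{prop:Phi}(b) gives $V_{\Psi\rho}(t)\ge V_\rho(t+2)-1\ge t/2$.
\end{proof}

\subsection{Contraction}

\begin{proposition}\label{prop:contraction}
For each $\alpha\in(0,\alpha_0]$ there are $C_\alpha<\infty$ and $q_\alpha<1$ such that for all $\rho,\tilde\rho\in\cK_\alpha$ and $j\ge0$,
\[
\sup_t\big|V_{\Psi^j\tilde\rho}(t)-V_{\Psi^j\rho}(t)\big|\le C_\alpha q_\alpha^{\,j}.
\]
\end{proposition}

The kernel $t\mapsto\nu^\rho_{t+2}$ loses a definite amount of mass when $t$ is bounded above, and it drifts to the right when $t$ is large. The next lemma gives the drift.

\begin{lemma}\label{lem:kernel}
There is $R=R(\alpha)\ge0$ such that for all $\rho\in\cK_\alpha$ and $R\le s\le t$,
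\[
e^{-(t-s)}\le1-G_t(s)\le2e^{-0.9(t-s)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tails}, choose $R_0\ge0$ with $\rho(R_0)\ge0.95$ for all $\rho\in\cK_\alpha$. Then choose $R>R_0$ with $\theta(0.95(R-R_0))\ge0.95$. For $t\ge R$, the bound \eqref{eq:apriori} gives $0.9\le m_t\le1$ on $[R_0,\infty)$. Hence $0.9(t-s)\le h_t(s)\le t-s$. By \eqref{eq:G}, we have $e^{-h_t}\le1-G_t\le2e^{-h_t}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contraction}]
Let $X\geq0$ satisfy $\P(X\ge r)=1\wedge2e^{-0.9r}$. Then $\E X=(1+\log2)/0.9<2$, so we can fix $\beta\in(0,\alpha]$ with $q_1:=\E e^{\beta(X-2)}<1$. Put $\varphi(t)=1\wedge e^{-\beta(t-R)}$. We claim that for some $q<1$,
\begin{equation}\label{eq:weight}
\int\varphi\dd\nu^\rho_{t+2}\le q\,\varphi(t)\qquad(t\in\R,\ \rho\in\cK_\alpha).
\end{equation}

If $t\le R$, then $\varphi(t)=1$. By \eqref{eq:G} and \eqref{eq:apriori}, the total mass of $\nu^\rho_{t+2}$ is at most $1-\exp(-\int_{-\infty}^{R+2}\rho)$. This is bounded away from $1$ by \eqref{eq:tails}.

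If $t>R$, let $S$ have law $\nu^\rho_{t+2}$, with the missing mass placed at $-\infty$. By Lemma \ref{lem:kernel}, the variable $t+2-S\vee R$ is stochastically dominated by $X$. So the left side of \eqref{eq:weight} is at most
\[
\E e^{-\beta(S\vee R-R)}=\varphi(t)\,\E e^{\beta(t-S\vee R)}\le q_1\varphi(t).
\]
This proves the claim.

By \eqref{eq:W}, we have $|V_{\tilde\rho}-V_\rho|\le C_\alpha\varphi$ for $\rho,\tilde\rho\in\cK_\alpha$. Proposition \ref{prop:equation}, Lemma \ref{lem:barrier} and \eqref{eq:weight} now give $|V_{\Psi^j\tilde\rho}-V_{\Psi^j\rho}|\le C_\alpha q^j\varphi$ by induction on $j$.
\end{proof}

\section{The weights and the travelling wave}\label{sec:wave}

Write $\bar\rho_k=\Psi^k\rho_0=\rho_k(2k+\cdot)$, $V_k=V_{\bar\rho_k}$ and $D_k=V_k-V_{k-1}$. By Lemma \ref{lem:barrier}, every $\bar\rho_k$ lies in $\cK_{\alpha_0}$. Proposition \ref{prop:equation} gives
\begin{equation}\label{eq:Dk}
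D_{k+1}(t)=\int_0^1\!\int D_k\dd\nu_{t+2}^{\rho^{[\lambda]}}\dd\lambda ,
\end{equation}
where $\rho^{[\lambda]}\in\cK_{\alpha_0}$ interpolates between $\bar\rho_{k-1}$ and $\bar\rho_k$. Since $V_0(t)=t_+/2$, we have $D_1\ge0$. Hence $D_k\ge0$ for all $k$, that is,
\begin{equation}\label{eq:mono}
V_0\le V_1\le V_2\le\dots\le W_{\alpha_0}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Let $Y_k$ have distribution function $\bar\rho_k^{\,2}$, so that $\E Y_k=0$. By \eqref{eq:JS} and \eqref{eq:centred},
\begin{equation}\label{eq:gamma}
\gamma_k=\frac{\E(Y_k+2k)^2-\E(Y_{k-1}+2k-2)^2}4=2k-1+\int D_k .
\end{equation}
By \eqref{eq:mono} and \eqref{eq:centred},
\begin{equation}\label{eq:sum}
\sum_{k\ge1}\int D_k\le\int(W_{\alpha_0}-V_0)=\frac{\pi^2-3}{12\,\alpha_0^2}<0.91 .
\end{equation}
In particular $\gamma_k<2k$.

Proposition \ref{prop:contraction} gives $D_k\le Cq^k$ for some $q<1$, and \eqref{eq:W} gives $D_k(t)\le Ce^{-\alpha_0|t|}$. Integrating the geometric mean of these two bounds yields $\int D_k\le Cq^{k/2}$.

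For the lower bound, let $R=R(\alpha_0)$ and $I=[R,R+4]$. We apply Lemma \ref{lem:kernel} to any $\rho\in\cK_{\alpha_0}$. For $t\in[R,R+2]$,
\[
\nu^\rho_{t+2}(I)\ge G_{t+2}(t)\ge1-2e^{-1.8}>\tfrac1{13},
\]
while for $t\in[R+2,R+4]$,
\[
\nu^\rho_{t+2}(I)\ge G_{t+2}(t-2)-G_{t+2}(t)\ge e^{-2}-2e^{-3.6}>\tfrac1{13}.
\]
By \eqref{eq:Dk}, $\min_ID_{k+1}\ge\frac1{13}\min_ID_k$. Moreover $D_1(t)=\frac12\int_t^\infty(1-\theta(s+2)^2)\dd s$ is positive on $I$. Hence $\int D_k\ge c\,13^{-k}$. With \eqref{eq:gamma} and \eqref{eq:sum} this proves all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
By \eqref{eq:mono}, the convex functions $V_k$ increase to a finite convex function $V_\infty$. Their derivatives $\bar\rho_k^{\,2}/2$ therefore converge almost everywhere. By \eqref{eq:tails}, $\bar\rho_k$ converges in $\cD$ to some $\rho_\infty\in\cK_{\alpha_0}$ with $V_{\rho_\infty}=V_\infty$. Proposition \ref{prop:Phi}(c) shows that $\bar\rho_{k+1}=\Psi\bar\rho_k$ converges uniformly to the continuous function $\Psi\rho_\infty$. So $\Psi\rho_\infty=\rho_\infty$, and the first assertion follows.

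The sets $\{V_k>0\}=(\sigma_k-2k,\infty)$ increase to $\{V_\infty>0\}$. Thus $\sigma_k-2k$ is non-increasing, with limit $\sigma_\infty=\inf\{t:\rho_\infty(t)>0\}$. This is finite because $\Psi\rho_\infty$ vanishes near $-\infty$.

Finally, let $\rho\in\cD$ and $t<t'$ with $\Phi\rho(t)>0$. The offspring intensity increases with $t$, so $f_{t'}\ge f_t$. By \eqref{eq:fubini}, $h_{t'}\ge h_t+(t'-t)\Phi\rho(t)$ on $(-\infty,t]$. Hence $\Phi\rho(t')>\Phi\rho(t)$. Taking $\rho=\rho_\infty$ gives the strict monotonicity.
\end{proof}

\section{A limit theorem that is uniform in $k$}\label{sec:finite}

Put $d=n-1$ and number the edges in order of arrival. Their endpoints are independent uniformly chosen pairs. Edge $j$ has weight $\xi_j=2Z_j/(nd)$ and arrival time $\tau_j=2Z_j/d$. Here $Z_0=0$, and $(Z_j)$ is a random walk with mean one exponential steps, independent of the endpoints.

By Kruskal's algorithm, each arriving edge enters the first forest in which its endpoints are not yet connected. Consequently the components of $F_{k+1}(t)$ refine those of $F_k(t)$. By convention, $F_0(t)$ has no edges for $t<0$ and is a spanning tree for $t\ge0$.

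Let $e_k(j)$ be the number of edges of $F_k(\tau_j)$, and let $u_k(j)$ be the proportion of pairs of distinct vertices that it connects. Given the first $j$ edges, $u_k(j)$ is the probability that the next edge is rejected by all of $F_1,\ldots,F_k$. Set $u_k(j)=0$ for $j<0$, and define the random distribution functions
\[
U_{n,k}(t)=u_k\big(\lfloor(k+t/2)d\rfloor\big).
\]
Theorem \ref{thm:uniform} will be deduced from the following statement.

\begin{proposition}\label{prop:uniform}
As $n\to\infty$,
\[
\sup_{k\ge0}\ \E\int(1+|t|)\,\big|U_{n,k}(t)-\bar\rho_k(t)^2\big|\dd t\to0 .
\]
\end{proposition}

The proof has three parts.
\begin{enumerate}
\item[(a)] The functions $U_{n,k}$ have exponential tails, uniformly in $n$ and $k$.
\item[(b)] In any subsequential limit, consecutive profiles are related by $\Psi$.
\item[(c)] When $k\to\infty$, the limit is an arbitrarily high iterate of $\Psi$, so Proposition \ref{prop:contraction} identifies it.
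\end{enumerate}

\subsection{Uniform tail bounds}

We compare the edge counts with a two-choice allocation of balls to bins. The hyperbolic cosine potential used below is due to Peres, Talwar and Wieder \cite{PTW}.

\begin{lemma}\label{lem:tails}
Let $\eta=1/72$. For all $n\ge2$, $k\ge1$, $j\ge0$ and $t\in\R$,
\begin{gather}
\E e_k(j)\le4d\,e^{-\eta(k-j/d)},\qquad \E[d-e_k(j)]\le4d\,e^{-\eta(j/d-k)},\label{eq:etail}\\
\E|U_{n,k}(t)-\rho_0(t)|\le Ce^{-\eta|t|/2}.\label{eq:Utail}
\end{gather}
\end{lemma}

\begin{proof}
The numbers $d\ge e_1(j)\ge e_2(j)\ge\cdots$ sum to $j$. For $1\le i\le d$, let
\[
L_i=\#\{k\ge1:e_k(j)\ge i\},\qquad y_i=\eta(L_i-j/d),\qquad \Gamma_j=\sum_{i=1}^d\cosh y_i .
\]
Then $y_1\ge\dots\ge y_d$ and $\sum_iy_i=0$. Condition on the first $j$ edges. If the next edge enters forest number $\kappa$, then one of the $L_i$ rises from $\kappa-1$ to $\kappa$. By convexity, $\Gamma_{j+1}$ is a non-decreasing function of $\kappa$.

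Let $I$ be a random index with $\P(I=i)=p_i:=2i/(d(d+1))$. A forest with $e$ edges connects at most $\binom{e+1}2$ pairs, so
\[
\P(\kappa-1\ge k)=u_k(j)\le\frac{e_k(j)(e_k(j)+1)}{d(d+1)}=\P(L_I\ge k).
\]
We may therefore bound the conditional mean of $\Gamma_{j+1}$ by raising $L_I$ instead. Use $\cosh(y+z)\le\cosh y+z\sinh y+z^2\cosh y$, valid for $|z|\le1/2$, with $z=\eta(\mathbf 1_{I=i}-1/d)$. The conditional mean of $\Gamma_{j+1}-\Gamma_j$ is then at most
\begin{equation}\label{eq:drift}
\eta\sum_i\Big(p_i-\frac1d\Big)\sinh y_i+\frac{3\eta^2}d\Gamma_j
=-\frac{\eta}{2d(d+1)}\sum_{i,i'}|\sinh y_i-\sinh y_{i'}|+\frac{3\eta^2}d\Gamma_j .
\end{equation}

If $\mu>0$ and $y<\mu$, the chord of $\sinh$ over $[y,\mu]$ has slope at least $(\sinh\mu)/(2\mu)$. This is seen by treating the cases $y\ge0$, $-\mu\le y<0$ and $y<-\mu$ separately. Since $\sum_i(\mu-y_i)_+\ge d\mu$, we get $\sum_i|\sinh y_i-\sinh\mu|\ge\frac d2|\sinh\mu|$. By symmetry this holds for every real $\mu$. Hence
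\[
\Gamma_j-d\le\sum_i|\sinh y_i|\le3\sum_i|\sinh y_i-\sinh\mu| .
\]
Taking $\mu=y_{i'}$ and summing over $i'$, we find that \eqref{eq:drift} is at most
\[
-\frac{\eta(\Gamma_j-d)}{12d}+\frac{3\eta^2}d\Gamma_j=\frac\eta{24d}(2d-\Gamma_j).
\]
As $\Gamma_0=d$, induction gives $\E\Gamma_j\le2d$. Now $e_k(j)=\#\{i:L_i\ge k\}$, so \eqref{eq:etail} follows from $\cosh y\ge e^{|y|}/2$.

Counting rejected and accepted edges gives
\[
\sum_{j'<j}\E u_k(j')=\sum_{i>k}\E e_i(j),\qquad \sum_{j'\ge j}\E[1-u_k(j')]=\sum_{i=1}^k\E[d-e_i(j)].
\]
By \eqref{eq:etail} these are at most $Cd\,e^{-\eta(k-j/d)}$ and $Cd\,e^{-\eta(j/d-k)}$ respectively. Since $u_k$ is monotone, averaging over $d$ consecutive values of $j'$ yields \eqref{eq:Utail}.
\end{proof}

\subsection{From one forest to the next}

Let $\hat u_k(t)$ be the proportion of pairs connected in $F_k(t)$, and let $a_k(t)$ be the proportion of vertices in its largest component. We first show that two giant components cannot coexist for long.

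\begin{lemma}\label{lem:giant}
For every integer $R\ge1$, as $n\to\infty$,
\[
\sup_{k\ge0}\ \E\int_{-R}^R\big|\hat u_k(\tau_{kd}+t)-a_k(\tau_{kd}+t)^2\big|\dd t\to0 .
\]
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Fix $\varepsilon>0$ and call a component \emph{large} if it has at least $\varepsilon n$ vertices. When there is at most one large component, $|\hat u_k-a_k^2|\le\varepsilon+1/n$.

Let $j_0=(k-R)_+d$, and let $Q$ be the number of forests among $F_1,\ldots,F_k$ that are disconnected at time $\tau_{j_0}$. By \eqref{eq:etail}, $\E Q\le C(R+\log n)$. Suppose that at some stopping time at or after $\tau_{j_0}$, the forest $F_k$ has two large components $A$ and $B$. Each of them lies in a single component of every $F_i$ with $i\le k$. So each later edge between $A$ and $B$ joins them in the first forest in which they are still separate. After at most $Q$ such edges they are joined in $F_k$. The conditional mean of the number of arrivals needed is at most $Q/\varepsilon^2$.

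There are at most $1/\varepsilon$ mergers of two large components of $F_k$. Indeed, the large components that ever appear form a tree under inclusion, and its leaves are disjoint. Hence the expected amount of time after $\tau_{j_0}$ during which $F_k$ has two large components is at most $C\varepsilon^{-3}(R+\log n)/d$.

Finally, either $j_0=0$, or $\tau_{kd}-\tau_{j_0}>R$ with probability tending to one uniformly in $k$. Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

We use the finite-type case of \cite[Theorems 3.1 and 9.1]{BJR}. Take $r$ classes of vertices, of sizes $(\mu_i+o(1))n$. Join vertices of classes $i$ and $i'$ independently with probability $(b_{ii'}+o(1))/n$, where $b_{ii'}=b_{i'i}>0$. Let $\cT_i$ be the multi-type Poisson Galton--Watson tree with offspring means $b_{ii'}\mu_{i'}$ and root type $i$. Then the largest component has $\big(\sum_i\mu_i\P(|\cT_i|=\infty)+o_\P(1)\big)n$ vertices. For each fixed $L$, the number of vertices in components of size at least $L$ is $\big(\sum_i\mu_i\P(|\cT_i|\ge L)+o_\P(1)\big)n$.

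The next lemma is the inductive step of \cite{JS}, for a general initial profile.

\begin{lemma}\label{lem:step}
For each $n$, let $(\Pi_n(t))_{t\in\R}$ be deterministic partitions of the vertex set that become coarser as $t$ increases. Let $v_n(t)$ be the proportion of pairs lying in a common block, and let $g_n(t)$ be the proportion of vertices in the largest block. Assume that for some $\rho\in\cD$ and every $R$,
\[
\int|v_n-\rho^2|\to0,\qquad \int_{-R}^R|v_n-g_n^2|\to0 .
\]
Let each pair receive edges independently at rate $1/n$ from the time it lies in a common block, and let $H_n(t)$ be the resulting graph at time $t$. Then for each $t$, the proportion of vertices in the largest component of $H_n(t)$ tends to $\Phi\rho(t)$, and the proportion of connected pairs tends to $\Phi\rho(t)^2$, both in probability.
\end{lemma}

\begin{proof}
The mean number of edges of $H_n(t)$ is $(V_\rho(t)+o(1))n$. If $V_\rho(t)=0$, then $\Phi\rho(t)=0$ and the claim follows. Assume $V_\rho(t)>0$.

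Choose continuity points $s_1<\dots<s_r<t$ of $\rho$ with $\rho(s_1)>0$, and put $s_{r+1}=t$. Let $\tilde\rho$ be obtained by rounding each type in $(-\infty,t]$ up to the nearest $s_i$. Given $\varepsilon>0$, we can arrange that $\int|\rho-\tilde\rho|\le\varepsilon$. Rounding up decreases the offspring intensity, so $|\cT(\tilde\rho,t)|$ is stochastically dominated by $|\cT(\rho,t)|$.

By monotonicity, $v_n(s_i)\to\rho(s_i)^2$ and $g_n(s_i)\to\rho(s_i)$. Hence all blocks of $\Pi_n(s_i)$ other than the largest one, $B_i$, have size $o(n)$. It follows that $B_1\subset\dots\subset B_r$ for large $n$. Let $\tilde H\subset H_n(t)$ consist of the edges that, for some $i$, arrive during $[s_i,s_{i+1})$ and have both endpoints in $B_i$.

The cited result applies to $\tilde H$, with classes $B_i\setminus B_{i-1}$ (where $B_0=\emptyset$) and $b_{ii'}=t-s_i\vee s_{i'}$. So $H_n(t)$ has a component with at least $(\Phi\tilde\rho(t)-o_\P(1))n$ vertices.

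The number of edges of $H_n(t)$ outside $\tilde H$ is Poisson with mean
\[
(V_\rho(t)-V_{\tilde\rho}(t)+o(1))\,n\le(\varepsilon+o(1))\,n .
\]
Adding one edge increases the number of vertices in components of size at least $L$ by at most $2L$. The proportion of such vertices in $H_n(t)$ is therefore at most $\P(|\cT(\rho,t)|\ge L)+2L\varepsilon+o_\P(1)$.

Let $\varepsilon\to0$, using Proposition \ref{prop:Phi}(c), and then let $L\to\infty$. The lower and upper bounds both tend to $\Phi\rho(t)$, which gives both assertions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Let $k=k(n)$ be an arbitrary sequence.

\emph{Step 1: centring.} The mean of the distribution $U_{n,k}$ is
\[
\frac2d\Big(\sum_{j\ge0}(1-u_k(j))-kd\Big).
\]
Exactly $kd$ edges enter the first $k$ forests, and edge $j+1$ does so with conditional probability $1-u_k(j)$. So the bracket is the limit of a centred martingale with variance $\sum_j\E[u_k(j)(1-u_k(j))]$. This is at most $Cd$ by \eqref{eq:Utail}. Thus the mean of $U_{n,k}$ tends to $0$ in probability.

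Let $j^*$ be the step at which an independent uniform pair becomes connected in $F_k$. Given the multigraph, $U_{n,k}$ is the distribution function of $2(j^*-kd)/d$, and $\hat u_k(\tau_{kd}+\cdot)$ is that of $\tau_{j^*}-\tau_{kd}$. Since $(Z_j)$ is independent of $j^*$,
\[
\E\int|\hat u_k(\tau_{kd}+t)-U_{n,k}(t)|\dd t\le\frac2d\,\E|j^*-kd|^{1/2}\le Cd^{-1/2}.
\]
Let $t_k$ be the mean of the distribution $\hat u_k$; it is determined by the weighted tree $T_k$. We conclude that, in probability,
\begin{equation}\label{eq:clock}
t_k-\tau_{kd}\to0,\qquad t_{k+1}-t_k\to2,\qquad \int|\hat u_k(t_k+t)-U_{n,k}(t)|\dd t\to0 .
\end{equation}

\emph{Step 2: subsequential limits.} Put $A(U)=\int e^{\eta|t|/4}|U-\rho_0|\dd t$. The sublevel sets of $A$ are compact in $\cD$, and $\E A(U_{n,k})\le C$ by \eqref{eq:Utail}. So the family $(U_{n,k})$ is tight. Suppose $(U_{n,k},U_{n,k+1})$ converges in law along a subsequence to $(U,U')$, and put $\rho=\sqrt U$. Then $\E A(U)\le C$, and $U$ has mean zero by Step 1. By \eqref{eq:centred},
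\begin{equation}\label{eq:class}
0\le V_\rho(t)-\frac{t_+}2\le A(U)\,e^{-\eta|t|/4}.
\end{equation}
In particular $\rho\in\cD$, because $\rho(t)^2\le2V_\rho(t+1)$. We claim that almost surely
\begin{equation}\label{eq:link}
\sqrt{U'}=\Psi\sqrt U .
\end{equation}

The weighted trees $T_1,\ldots,T_k$ take given feasible values exactly when their edges are present and every other edge arrives after its endpoints are connected in $F_k$. So, given these trees, each pair receives the remaining edges independently at rate $1/n$ from the time it is connected in $F_k$. The components formed by the remaining edges at time $t$ are those of $F_{k+1}(t)$.

Let $\Pi_n(t)$ be the partition into components of $F_k(t_k+t)$. By \eqref{eq:clock}, Lemma \ref{lem:giant} and Skorokhod's representation theorem, we may assume that the hypotheses of Lemma \ref{lem:step} hold almost surely, with the random limit $\rho$. Applying that lemma conditionally gives, for every $t$,
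\begin{equation}\label{eq:next}
a_{k+1}(t_k+t)\to\Phi\rho(t),\qquad \hat u_{k+1}(t_k+t)\to\Phi\rho(t)^2
\end{equation}
in probability. Together with \eqref{eq:clock} for $k$ and $k+1$, this proves \eqref{eq:link}.

\emph{Step 3: identifying the limit.} By the tail bounds \eqref{eq:tails} and \eqref{eq:Utail}, it is enough to show that $\int|U_{n,k}-\bar\rho_k^{\,2}|\to0$ in probability. Passing to a subsequence, we may assume that $k$ is constant or tends to infinity.

For constant $k$, the claim follows by induction from $U_{n,0}=\rho_0$ and \eqref{eq:link}. In this case $t_k\to2k$, so \eqref{eq:next} also proves the first identity in \eqref{eq:JS}.

If $k\to\infty$, take a further subsequence along which $(U_{n,k-j})_{j\ge0}$ converges to $(U^{(j)})_{j\ge0}$ in the sense of finite-dimensional distributions. Put $\rho^{(j)}=\sqrt{U^{(j)}}$. By \eqref{eq:link}, $\rho^{(0)}=\Psi^j\rho^{(j)}$ for every $j$.

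Fix $B<\infty$. By \eqref{eq:W} and \eqref{eq:class}, there is $\alpha=\alpha(B)$ such that $\cK_\alpha$ contains $\rho_\infty$, and contains $\rho^{(j)}$ whenever $A(U^{(j)})\le B$. The latter event has probability at least $1-C/B$. Since $\Psi\rho_\infty=\rho_\infty$, Proposition \ref{prop:contraction} gives
\[
\P\Big(\sup_t|V_{\rho^{(0)}}(t)-V_\infty(t)|\le C_\alpha q_\alpha^{\,j}\Big)\ge1-\frac CB .
\]
Let $j\to\infty$ and then $B\to\infty$. We find that $\rho^{(0)}=\rho_\infty$ almost surely. Since also $\bar\rho_k\to\rho_\infty$ in $\cD$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Identify $T_k$ with the set of indices of its $d$ edges. By \eqref{eq:etail},
\begin{equation}\label{eq:index}
\E\sum_{j\in T_k}(j-kd)^2\le Cd^3 .
\end{equation}
Let $S=d^{-2}\sum_{j\in T_k}(j-kd)$. The walk $(Z_j)$ is independent of the index set, and $\E|Z_j-Z_{kd}-(j-kd)|\le|j-kd|^{1/2}$. Hence \eqref{eq:index} gives
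\begin{equation}\label{eq:wS}
\E\big|w(T_k)-d\,\xi_{kd}-2S\big|\le Cd^{-1/2}.
\end{equation}

Edge $j+1$ enters $T_k$ with conditional probability $u_{k-1}(j)-u_k(j)$. By \eqref{eq:index} and orthogonality of martingale increments, $S$ is within $Cd^{-1/2}$ in $L^2$ of
\[
\frac1{d^2}\sum_{j\ge0}(j+1-kd)\big(u_{k-1}(j)-u_k(j)\big).
\]
This sum is in turn within $1/(2d)$ in $L^1$ of
\[
\frac14\int t\,\big(U_{n,k-1}(t+2)-U_{n,k}(t)\big)\dd t .
\]
By Proposition \ref{prop:uniform}, $S$ is therefore within $o(1)$ in $L^1$, uniformly in $k$, of
\[
\frac14\int(s-2k)\big(\rho_{k-1}(s)^2-\rho_k(s)^2\big)\dd s=\frac{\gamma_k}2-k .
\]
Here we used \eqref{eq:conservation}, and $\gamma_k$ is given by \eqref{eq:JS}. With \eqref{eq:wS} this proves the main assertion.

The variable $d\,\xi_{kd}=2Z_{kd}/n$ has mean $2k(1-1/n)$ and variance at most $4k/n$. For fixed $k$, this shows that the constant in \eqref{eq:JS} is indeed the limit of $w(T_k)$. For $k\to\infty$, it combines with Theorem \ref{thm:weights} to give the remaining assertions.
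\end{proof}

\end{document}
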